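\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[all]{xy}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sF}{\mathscr F}
\newcommand{\sH}{\mathscr H}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Weil}{Weil}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Res}{R}
\DeclareMathOperator{\id}{id}

\swapnumbers
\theoremstyle{plain}
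\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem*{rems*}{Remarks}

\title[The plectic conjecture via periodic chains]{A short proof of the plectic conjecture over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F/Q$ be a separable extension of degree $d$ of global function fields with the same constants, and let $G$ be the Weil restriction to $Q$ of a connected reductive group over $F$. We give a short proof of Li-Huerta's theorem that the compactly supported intersection cohomology complex of the moduli space of $G$-shtukas lifts from $\Weil(Q)^I$ to $(\Weil(F)^d\rtimes\fS_d)^I$. The original proof depends on an announced result from the theory of categorical traces. We use instead that the spaces of iterated shtukas are indexed by the simplices of a triangulated Euclidean space. The argument applies to every group and every level, and it also gives the compatibilities with Hecke operators and with Frobenius elements.
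\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Suppose that the group defining a Shimura variety is a Weil restriction from a number field. The \emph{plectic conjecture} of Nekov\'a\v{r}--Scholl \cite[Conjecture 6.1]{NS16} asserts that the Galois action on its intersection cohomology complex then extends to a much larger group. Li-Huerta \cite{LH21} proved the analogous statement for moduli spaces of shtukas, granting an announced theorem of Arinkin--Gaitsgory--Kazhdan--Raskin--Rozenblyum--Varshavsky. We give a shorter proof that does not need this theorem.

Here is the setting. Let $m:Y\to X$ be a finite generically \'etale morphism of degree $d$ between smooth proper geometrically connected curves over $k=\mathbb F_q$, and let $F/Q$ be the extension of function fields. Let $H$ be a connected reductive group over $F$, extended to a parahoric group scheme over $Y$, and put $G=\Res_{Y/X}H$. Fix a finite closed subscheme $N$ of $X$, a nonempty finite set $I$, and a prime $\ell\nmid q$. Write $Q_I$ for the generic point of $X^I$.

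Since $F$ and $Q$ have the same constants, we can choose representatives $g_1,\dots,g_d$ of $\Weil(Q)/\Weil(F)$ that act trivially on $\ov k$. They define the \emph{plectic embedding}
\[
\iota:\Weil(Q)\to\Weil(F)^d\rtimes\fS_d,\qquad \iota(w)=\sigma\cdot(w_h)_h\quad\text{where}\quad wg_h=g_{\sigma(h)}w_h.
\]
Other representatives give a conjugate embedding. The same formula embeds the absolute Galois group $\Gamma_Q$ in $\Gamma_F^d\rtimes\fS_d$. The sets of dominant coweights satisfy $X_G^+=(X_H^+)^d$, with $\Gamma_Q$ acting through this embedding. Let $\Omega$ be a finite subset of $(X_G^+)^I$ that is stable under $(\Gamma_F^d\rtimes\fS_d)^I$. For instance, $\Omega$ may consist of one tuple of coweights defined over $Q$. Write $\Sht_{G,N,I,\Omega}$ for the moduli space of $G$-shtukas with level $N$ and legs indexed by $I$, bounded by $\Omega$.

\begin{thmA}
With its partial Frobenius structure, the complex of compactly supported intersection cohomology of $\Sht_{G,N,I,\Omega}|_{Q_I}$ is an object of $D^b(\Weil(Q)^I,\Ql)$. This object is canonically the restriction along $\iota^I$ of an object of
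\[
D^b\big((\Weil(F)^d\rtimes\fS_d)^I,\Ql\big).
\]
\end{thmA}

This is \cite[Theorem A]{LH21}, in the general form given in \cite[\S5]{LH21}. The lift is the cohomology complex of $H$-shtukas with legs indexed by $J=\{1,\dots,d\}\times I$. The other two theorems of \cite{LH21} follow quickly from the construction.

\begin{thmB}
On cohomology groups, the resulting action of $(\Weil(F)^d\rtimes\fS_d)^I$ is linear over the Hecke algebra of $G$ at level $N$.
\end{thmB}

Let $k'/k$ be an extension of degree $r$. Let $(x_i)_{i\in I}$ be $k'$-points of $X\smallsetminus N$ above which $H$ is reductive, and suppose that each $m^{-1}(x_i)$ consists of $d$ distinct $k'$-points $y_{h,i}$. In \ref{ss:C} we identify the cohomology groups in Theorem A with those of the fiber of the space of $H$-shtukas at $(y_j)_{j\in J}$. The $r$-th power of each partial Frobenius $F_j$ acts on the latter.

\begin{thmC}
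The geometric $q^r$-Frobenius element at $y_j$, placed in the $j$-th factor of $\Weil(F)^J$, acts as $F_j^r$.
\end{thmC}

We now describe the proof. A $G$-shtuka with a leg at $x$ is an $H$-shtuka with legs at the points of $m^{-1}(x)$. So one wants to let $\Weil(F)^J$ and $\fS_d^I$ act on the cohomology of $H$-shtukas, and then restrict. The difficulty is to do so on complexes, where the partial Frobenii and the permutations must satisfy their relations up to coherent homotopy. They do not all act on any one of the usual spaces of iterated shtukas, because they change the order of the modifications.

We use all of these spaces at once. Call a nonempty totally ordered subset $C$ of $\bZ^J$ a \emph{periodic chain} if it is invariant under translation by $(1,\dots,1)$. An iterated shtuka is a family of bundles indexed by a periodic chain. Partial Frobenii and permutations merely relabel the bundles, and convolution morphisms forget some of them, so all relations among these operations hold strictly. The convolution morphisms induce isomorphisms on intersection cohomology. Finally, the periodic chains are the simplices of a triangulation of $\bR^J/\bR(1,\dots,1)$. This space is contractible, and that supplies all the required homotopies.

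Two steps remain. Because affine curves are $K(\pi,1)$ spaces, our equivariant complex is a complex of Weil group representations as soon as its cohomology sheaves are such representations. Then we compare $G$ with $H$ by base change to the curve that parametrizes orderings of the fibers of $m$. No categorical traces or tensor products of categories occur. Neither do the symmetrized Hecke stacks, affine Grassmannians and shtuka spaces developed in \cite[\S\S1--3]{LH21}.

\begin{rems*}\hfill
\begin{enumerate}[(1)]
\item For Theorem A we quote two results on shtukas: their standard local geometry (Theorem \ref{ss:bounds}) and Xue's theorem on their individual cohomology sheaves (Theorem \ref{ss:xue}). Both are also inputs to \cite{LH21}. Neither involves Weil restriction or group actions on complexes.
\item For $\#I=1$, the $\Weil(Q)$-structure in Theorem A is the usual one. For $\#I>1$, \cite{LH21} takes the $\Weil(Q)^I$-structure from the announced theorem, which says that the partial Frobenii extend to a coherent equivariant structure. We construct such a structure in \S\ref{s:frob}, for any reductive group. We do not compare its higher homotopies with those arising from traces, which are constructed in \cite{AGKRRV21} in the unramified case.
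\item As in \cite[\S1.2]{Xue20}, a representation of a Weil group is required to be a union of finite-dimensional continuous representations only after restriction to the geometric subgroup. The notation $D^b(W,\Ql)$ of \cite{LH21}, introduced there using finite-dimensional representations of all of $W$, has to be read in this way. Indeed, take $H=\mathbb G_m$ and the two coweights $\pm(1,\dots,1)$. The cohomology is graded by the degree of the line bundle, and a partial Frobenius shifts this grading. So it has no nonzero finite-dimensional $\Weil(Q)^2$-subrepresentation.
\end{enumerate}
\end{rems*}

The idea of trading one leg on $X$ for $d$ legs on $Y$ is taken from \cite{LH21}, which realizes a diagram proposed in \cite{NS16} and reports related ideas of Tamiozzo and X.~Zhu. Iterated shtukas and their partial Frobenii are due to Drinfeld, Varshavsky \cite{Var04} and V.~Lafforgue \cite{Laf18}, and the approach to coherence through traces is that of \cite{GKRV19,AGKRRV21}. Our triangulation is the classical description of an apartment of $\mathrm{PGL}_n$ by lattice chains. Proposition \ref{ss:derived} is a close relative of the $K(\pi,1)$ property used in \cite{AGKRRV20a} and of the categorical K\"unneth formula of Hemo--Richarz--Scholbach \cite{HRS24}, who also combine their result with Xue's theorem. What we add is the use of the apartment to construct the equivariant complex. We know of no earlier construction at arbitrary level; \cite{LH26} refers for one to forthcoming work of Eteve--Gaitsgory--Genestier--Lafforgue.

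\subsection*{Outline}
In \S\ref{s:chains} we arrange the spaces of iterated shtukas into one diagram. In \S\ref{s:frob} we take its intersection cohomology and obtain an equivariant complex, which \S\ref{s:weil} converts into a complex of representations. In \S\ref{s:plectic} we compare the results for $G$ and $H$ and prove the three theorems.

\subsection*{Notation}
Put $\Lambda=\Ql$. For a $k$-scheme $U$, let $\ov U$ be the perfection of $U_{\ov k}$, and let $\phi$ be its $\ov k$-automorphism induced by $\Frob_U\times\id$. Powers of $\ov U$ are taken over $\ov k$. Perfection does not change \'etale sheaves \cite[Appendix A]{Zhu17}, and we use it only to make $\phi$ invertible. We call a perfect stack smooth if it is the perfection of a smooth one.

Derived categories are $\infty$-categories, and functors between them are derived. On a scheme of finite type over $\ov k$, $\Shv$ denotes the ind-completion of $D^b_c(-,\Lambda)$. It extends by descent to stacks locally of finite type \cite[\S1.1]{AGKRRV20b}, and we regard it as a covariant functor by means of $f\mapsto f_!$. If a discrete group $\Phi$ acts on $\cX$, then $\Shv(\cX)^\Phi=\lim_{B\Phi}\Shv(\cX)$ is the category of equivariant complexes.

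For a locally profinite group $W$, let $\Rep(W)$ be the category of $\Lambda$-linear representations whose restriction to a compact open subgroup is a union of finite-dimensional continuous representations. This is a Grothendieck abelian category, and $D^b(W,\Lambda)$ is its bounded derived category. We use the universal property of $D^b$ \cite[\S7.4]{BCKW19}: exact functors from $D^b(W,\Lambda)$ to a stable $\infty$-category are equivalent, by restriction, to additive functors on $\Rep(W)$ that send short exact sequences to fiber sequences.

\section{Periodic chains and shtukas}\label{s:chains}
In this section we index the moduli spaces of iterated shtukas by periodic chains. We first treat the combinatorics, then define the spaces, and finally recall their geometry. Weil restriction plays no role until \S\ref{s:plectic}.

\subsection{}\label{ss:setup}
Throughout \S\S\ref{s:chains}--\ref{s:weil}, $G$ is any parahoric group scheme over $X$. That is, $G$ is smooth and affine with geometrically connected fibers, generically reductive, and parahoric at each closed point. Let $U\subseteq X\smallsetminus N$ be a dense \emph{affine} open subscheme over which $G$ is reductive.

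Let $\Sigma$ be a group of permutations of $I$, acting on tuples by $(\sigma x)_{\sigma(i)}=x_i$. The group $\Phi=\bZ^I\rtimes\Sigma$ acts on $\ov U^I$, with $t\in\bZ^I$ acting as $\phi^t=(\phi^{t_i})_i$. Let $\Omega\subseteq(X_G^+)^I$ be a finite subset stable under $\Gamma_Q^I\rtimes\Sigma$. We assume that $e=\sum_i\langle2\rho,\omega_i\rangle$ is the same for all $\omega\in\Omega$, where $2\rho$ is the sum of the positive roots.

\subsection{}\label{ss:chains}
Give $\bZ^I$ the product order, write $\epsilon_i$ for its basis vectors, and put $\one=\sum_i\epsilon_i$.

\begin{defn*}
A \emph{periodic chain} is a nonempty totally ordered subset $C\subseteq\bZ^I$ with $C+\one=C$. Let $\Phi$ act on periodic chains by $(t\sigma)C=\sigma(C)-t$. Let $\cP$ be the category whose objects are the periodic chains and whose morphisms $C\to C'$ are the $\gamma\in\Phi$ with $\gamma C\supseteq C'$. Composition is multiplication in $\Phi$, so there is a functor $\cP\to B\Phi$.
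\end{defn*}

\begin{lem*}
Restricting a diagram along $\cP\to B\Phi$ does not change its limit.
\end{lem*}
\begin{proof}
By the dual of \cite[Theorem 4.1.3.1]{Lur09}, it suffices to show that the comma category of pairs $(C,\gamma)$, with $\gamma\in\Phi$, has contractible nerve. The functor $(C,\gamma)\mapsto\gamma C$ is an equivalence from this category to the poset of periodic chains under reverse inclusion.

A point $v\in\bR^I/\bR\one$ determines the periodic chain $C(v)=\{\lfloor v+s\one\rfloor:s\in\bR\}$, where integer parts are taken in each coordinate. Let $n^0<\dots<n^l=n^0+\one$ be consecutive elements of a periodic chain $C$. Then $C(v)=C$ exactly when $v$ is, modulo $\bR\one$, a convex combination of $n^0,\dots,n^{l-1}$ with positive coefficients. The coefficients are read off from $v=\int_0^1\lfloor v+s\one\rfloor\,ds$. Thus the periodic chains are the simplices of the triangulation of $\bR^I/\bR\one$ by the walls $v_i-v_{i'}\in\bZ$, and inclusion is the face relation. The nerve of the poset is the barycentric subdivision of this triangulation, so it is contractible.
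\end{proof}

\subsection{}\label{ss:shtukas}
Let $S$ be a perfect $\ov k$-scheme, and write $\tau$ for pullback along $\id\times\Frob_S$ on $X\times_kS$. For $x\in\ov U^I(S)$ and $n\leq n'$ in $\bZ^I$, let $D_{n,n'}(x)\subseteq X\times_kS$ be the union of the graphs of the points $\phi^\nu x_i$, for $i\in I$ and $n_i\leq\nu<n_i'$.

\begin{defn*}
For a periodic chain $C$, let $\Sht_C(S)$ be the groupoid of the following data:
\begin{enumerate}[i)]
\item a point $x\in\ov U^I(S)$;
\item for $n\in C$, a $G$-bundle $\cG_n$ on $X\times_kS$ trivialized along $N\times_kS$;
\item for $n\leq n'$ in $C$, an isomorphism $\alpha_{n,n'}:\cG_n\to\cG_{n'}$ on the complement of $D_{n,n'}(x)$, such that $\alpha_{n',n''}\alpha_{n,n'}=\alpha_{n,n''}$;
\item for $n\in C$, isomorphisms $\cG_{n+\one}\cong\tau\cG_n$ that carry $\alpha_{n+\one,n'+\one}$ to $\tau\alpha_{n,n'}$.
\end{enumerate}
All isomorphisms must respect the trivializations. Write $\fp:\Sht_C\to\ov U^I$ for the projection to $x$.
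\end{defn*}

An element $\gamma=t\sigma$ of $\Phi$ gives an isomorphism $\Sht_C\to\Sht_{\gamma C}$. It replaces $x$ by $\gamma x$ and gives $\cG_n$ the new label $\sigma n-t$. This makes sense because $D_{\sigma n-t,\sigma n'-t}(\gamma x)=D_{n,n'}(x)$. For $C\supseteq C'$, forgetting bundles gives a morphism $\Sht_C\to\Sht_{C'}$. Relabeling and forgetting compose strictly. Hence $C\mapsto\Sht_C$ is a functor on $\cP$, and $\fp$ is a natural transformation from it to the diagram given by $\cP\to B\Phi$ and the action of $\Phi$ on $\ov U^I$.

These stacks are familiar. Suppose that $0\in C$, and let $0=n^0<\dots<n^l=\one$ be consecutive elements of $C$. Their successive differences are the indicator functions of an ordered partition $(I_1,\dots,I_l)$ of $I$. By iv), a point of $\Sht_C$ amounts to $x$ together with
\[
\cG_{n^0}\dashrightarrow\cG_{n^1}\dashrightarrow\dots\dashrightarrow\cG_{n^l}=\tau\cG_{n^0}.
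\]
So $\Sht_C$ is the usual stack of iterated shtukas for this partition, restricted to perfect schemes over $\ov U^I$, and $n^1\in\Phi$ acts as the partial Frobenius morphism for $I_1$. Every periodic chain is a translate of one containing $0$.

\subsection{}\label{ss:gluing}
Forgetting a bundle loses nothing when the modifications on its two sides are disjoint. Let $C\supseteq C'$ be periodic chains. For $n\in C\smallsetminus C'$, let $n^-<n<n^+$ be its neighbors in $C'$.

\begin{lem*}
The $x$ such that $D_{n^-,n}(x)\cap D_{n,n^+}(x)=\varnothing$ for all $n\in C\smallsetminus C'$ form a dense open subscheme of $\ov U^I$. Over it, $\Sht_C\to\Sht_{C'}$ is an isomorphism.
\end{lem*}
\begin{proof}
By periodicity there are finitely many conditions. Since $n^+\leq n^-+\one$, the two divisors involve disjoint sets of legs, so each condition is open and dense. Where the conditions hold, the complements of the two divisors cover $X\times_kS$. We then recover $\cG_n$ by gluing $\cG_{n^-}$ on the first complement to $\cG_{n^+}$ on the second, along $\alpha_{n^-,n^+}$. For $n^-\leq n\leq n'\leq n^+$, the complement of $D_{n,n'}$ is covered by the complements of $D_{n^-,n'}$ and $D_{n,n^+}$. On these, $\cG_n$ and $\cG_{n'}$ both equal $\cG_{n^-}$ and $\cG_{n^+}$, respectively. This recovers $\alpha_{n,n'}$ and completes the construction of the inverse.
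\end{proof}

\subsection{}\label{ss:bounds}
Next we impose the bound $\Omega$. Suppose first that $C$ is maximal. Then consecutive elements of $C$ differ by some $\epsilon_i$, and the corresponding modification takes place at a single point of $U$. At a geometric point of $\Sht_C$ it has a relative position $\mu_i\in X_G^+$, well defined up to $\Gamma_Q$. The modifications in direction $\epsilon_i$ are Frobenius pullbacks of one another, so they all give the same $\Gamma_Q$-orbit. Let $\Sht_{C,\Omega}$ be the locus where $(\mu_i)_i\leq\omega$ for some $\omega\in\Omega$. These loci are permuted by $\Phi$. For arbitrary $C$, let $\Sht_{C,\Omega}$ be the image of the bounded locus of a maximal chain containing $C$.

For an equidimensional stack, let $\IC$ denote the intersection complex, shifted so that it equals $\Lambda$ in degree $0$ on the smooth locus. The following facts are the standard consequences of the local model theorem and the smallness of convolution.

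\begin{thm*}[{\cite[\S2]{Var04}, \cite[\S\S2 and 12]{Laf18}, \cite[\S3]{AH19}}]\hfill
\begin{enumerate}[a)]
\item The locus $\Sht_{C,\Omega}$ is closed in $\Sht_C$ and independent of the maximal chain used. It is the perfection of an equidimensional Deligne--Mumford stack locally of finite type. For $0\in C$, this is the usual stack of iterated shtukas bounded by $\Omega$.
\item For maximal $C$, the stack $\Sht_{C,\Omega}$ is \'etale-locally isomorphic over $\ov U^I$ to $\ov U^I\times T$. Here $T$ is the perfection of $\bigcup_{\omega\in\Omega}\prod_i\mathrm{Gr}_{\leq\omega_i}$, formed from the affine Schubert varieties of the split form of $G$. It has pure dimension $e$.
\item For $C\supseteq C'$, the morphism $f:\Sht_{C,\Omega}\to\Sht_{C',\Omega}$ is representable, proper and surjective, and $f_!\IC\cong\IC$.
\end{enumerate}
\end{thm*}

The references treat ordered partitions, that is, chains containing $0$. The general case follows by translating an element of the smallest chain in question to $0$.

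We obtain a subdiagram $C\mapsto\Sht_{C,\Omega}$ of the diagram in \ref{ss:shtukas}. By b) and the surjectivity in c), dense open subschemes of $\ov U^I$ have dense preimage in every $\Sht_{C,\Omega}$. Over the open subscheme of Lemma \ref{ss:gluing}, the morphism $f$ in c) is a surjective closed immersion of perfect stacks, hence an isomorphism. So every transition morphism $f$ of our diagram has the following property:
\begin{itemize}
\item[($*$)] $f$ is representable and proper, it is an isomorphism over a dense open substack with dense preimage, and $f_!\IC\cong\IC$.
\end{itemize}

\section{Coherent partial Frobenii}\label{s:frob}
We now make the cohomology complex of shtukas equivariant under $\Phi$. First we check that the intersection complexes form a coherent system on our diagram. Then we push this system forward to $\ov U^I$ and recognize the usual partial Frobenii.

\subsection{}\label{ss:rigid}
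Let $\cX$ be the perfection of an equidimensional Deligne--Mumford stack locally of finite type over $\ov k$. Restriction to the smooth locus identifies both $\Hom(\IC,\IC)$ and $H^0(\cX,\IC)$ with the $\Lambda$-valued functions on the set of irreducible components. In particular, there is a section $1\in H^0(\cX,\IC)$. Call a pair $(\sF,s)$, with $\sF\in\Shv(\cX)$ and $s\in H^0(\cX,\sF)$, \emph{normalized} if it is isomorphic to $(\IC,1)$. Between two normalized pairs there is exactly one isomorphism.

A pair is normalized exactly when $s:\Lambda\to\sF$ is an isomorphism on a smooth dense open substack and $\sF$ is the shifted intermediate extension from there. This condition is \'etale-local. If $f:\cX\to\cX'$ satisfies ($*$), then $H^0(\cX',f_!\sF)=H^0(\cX,\sF)$, and $f_!$ carries normalized pairs to normalized pairs.

\begin{lem*}
Let $c\mapsto\cX_c$ be a diagram of such stacks, indexed by an ordinary category, whose transition morphisms satisfy $(*)$. Then there is an object $\IC_\bullet$ of $\lim_c\Shv(\cX_c)$, with a section of each component, such that the components are normalized and the transition isomorphisms preserve the sections. It is unique up to a unique isomorphism preserving the sections.
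\end{lem*}
\begin{proof}
Consider the $\infty$-groupoid of objects of $\Shv(\cX_c)$ isomorphic to $\IC$. Since $\IC$ is a shift of a perverse sheaf, $\Hom(\IC,\IC[-p])=0$ for $p>0$. So this is an ordinary groupoid. The functors $f_!$ preserve these groupoids by ($*$). An object of their limit therefore consists of objects $\sF_c$ and isomorphisms $\theta_f:f_!\sF_c\to\sF_{c'}$ satisfying $\theta_{gf}=\theta_g\circ g_!\theta_f$, with no higher data.

Take $\sF_c=\IC$, and let $\theta_f$ be the unique isomorphism preserving $1$. The cocycle condition holds because both of its sides preserve $1$. For the same reason, the unique termwise isomorphisms between two normalized systems commute with the $\theta_f$.
\end{proof}

\subsection{}\label{ss:complex}
Apply Lemma \ref{ss:rigid} to $C\mapsto\Sht_{C,\Omega}$. The natural transformation $\fp$ induces a functor
\[
\fp_!:\lim_{C\in\cP}\Shv(\Sht_{C,\Omega})\longrightarrow\lim_{C\in\cP}\Shv(\ov U^I)=\Shv(\ov U^I)^\Phi,
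\]
where the equality is Lemma \ref{ss:chains}.

\begin{defn*}
Put $\sH=\fp_!\IC_\bullet\in\Shv(\ov U^I)^\Phi$.
\end{defn*}

The complex underlying $\sH$ is $\fp_!\IC$, computed on any one of the $\Sht_{C,\Omega}$. Take $C$ maximal and exhaust $\Sht_{C,\Omega}$ by quasicompact open substacks. By Theorem \ref{ss:bounds}.b), this writes $\fp_!\IC$ as a filtered colimit of constructible complexes in degrees $[0,2e]$. Thus $\sH$ is bounded.

\subsection{}\label{ss:usual}
Let us unwind the action of the generators of $\Phi$. Put $C_0=\bZ\one$ and $C_i=C_0\cup(C_0+\epsilon_i)$. The identity of $\Phi$ and the element $\epsilon_i$ both define morphisms $C_i\to C_0$. They send $\cG_0\dashrightarrow\cG_{\epsilon_i}\dashrightarrow\tau\cG_0$ to
\[
\cG_0\dashrightarrow\tau\cG_0\qquad\text{and}\qquad\cG_{\epsilon_i}\dashrightarrow\tau\cG_{\epsilon_i},
\]
respectively. The action of $\epsilon_i$ on $\sH$ is obtained by comparing the two induced isomorphisms on intersection cohomology. This is the construction of \cite[\S4.3]{Laf18}, so $-\epsilon_i$ acts by the usual partial Frobenius
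\[
F_i:(\phi^{\epsilon_i})^*\fp_!\IC\longrightarrow\fp_!\IC.
\]
(We use no Tate twist; see Remark \ref{rem:twist} for the other convention.) Likewise, $\one$ acts through the Frobenius of $\Sht_{C_0,\Omega}$, and $\Sigma$ acts by permuting the legs of $\Sht_{C_0,\Omega}$.

\section{Complexes of Weil group representations}\label{s:weil}
In this section we turn $\sH$ into a complex of representations. We show that the derived category of representations is a full subcategory of $\Shv(\ov U^I)^\Phi$, cut out by a condition on cohomology sheaves. Xue's theorem then verifies this condition for $\sH$.

\subsection{}\label{ss:L}
Let $\wt U\to\ov U$ be the universal pro-(finite \'etale) cover determined by an algebraic closure of $Q$. We identify $\Weil(U)$ with the group of $\ov k$-automorphisms of $\wt U$ that lie over a power of $\phi$, by composing the Galois action with the power of absolute Frobenius that makes it $\ov k$-linear. Geometric $q^r$-Frobenius elements then lie over $\phi^{-r}$. Put
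\[
W=\Weil(U)^I\rtimes\Sigma,\qquad\pi=\pi_1(\ov U)^I,
\]
so that $W/\pi=\Phi$. The group $W$ acts on the $\pi$-torsor $\wt U^I\to\ov U^I$, compatibly with the action of $\Phi$ on the base.

For $A\in\Rep(\pi)$, let $L(A)$ be the ind-smooth sheaf on $\ov U^I$ associated with this torsor. The functor $L$ is exact and preserves direct sums. It is fully faithful because $\pi_1(\ov U^I)\to\pi$ is surjective. Pulling back to $\wt U^I$ shows that a $\Phi$-equivariant structure on $L(A)$ is the same as an extension of the $\pi$-action on $A$ to $W$. So $L$ identifies $\Rep(W)$ with the category of $\Phi$-equivariant sheaves whose underlying sheaf lies in $L(\Rep(\pi))$. By the universal property of $D^b$, it extends to a $t$-exact functor
\[
L:D^b(W,\Lambda)\longrightarrow\Shv(\ov U^I)^\Phi.
\]
Its composite with the stalk at a geometric point of $\wt U^I$ is the forgetful functor.

\subsection{}\label{ss:derived}
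Here we use that $U$ is affine.

\begin{prop*}
The functor $L:D^b(W,\Lambda)\to\Shv(\ov U^I)^\Phi$ is fully faithful. Its essential image consists of the bounded objects whose underlying cohomology sheaves lie in $L(\Rep(\pi))$.
\end{prop*}
\begin{proof}
First let $E$ be injective in $\Rep(\pi)$. We claim that $H^p(\ov U^I,L(E))=0$ for $p>0$. Let $\cO(\pi)$ be the space of matrix coefficients of finite-dimensional continuous representations of $\pi$. Then $\cO(\pi)\otimes-$ is right adjoint to the forgetful functor from $\Rep(\pi)$ to vector spaces. Hence $\cO(\pi)$ is injective, and $E$ is a summand of a direct sum of copies of it. Cohomology commutes with filtered colimits in $\Shv$, so we may take $E=\cO(\pi)$. Since $\cO(\pi)=\cO(\pi_1(\ov U))^{\otimes I}$, the K\"unneth formula reduces us to $\#I=1$. Then $H^p$ vanishes for $p\geq2$ because $U$ is an affine curve. A class in $H^1$ comes from a finite-dimensional subrepresentation $A\subseteq E$, where it classifies an extension $0\to A\to A'\to\Lambda\to0$. The inclusion $A\to E$ extends to $A'$, so the class vanishes. This proves the claim.

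Next we show that
\begin{equation}\label{eq:vanish}
\Hom_{\Shv(\ov U^I)}(L(A),L(E)[p])=0\qquad\text{for all }A\in\Rep(\pi)\text{ and }p>0.
\end{equation}
For finite-dimensional $A$, apply the claim to the injective object $A^\vee\otimes E$. This also settles direct sums of finite-dimensional representations. Any $A$ is a quotient $A'/A''$ of such a direct sum $A'$. As $\Hom_\pi(A',E)\to\Hom_\pi(A'',E)$ is surjective, the long exact sequence gives \eqref{eq:vanish} for $p=1$. It then gives \eqref{eq:vanish} for all $p$ by induction.

Now let $A,E\in\Rep(W)$, with $E$ injective. Restriction to $\pi$ has the exact left adjoint $\Lambda[W]\otimes_{\Lambda[\pi]}-$, so $E$ is injective in $\Rep(\pi)$. By \eqref{eq:vanish}, the mapping complex from $L(A)$ to $L(E)$ in $\Shv(\ov U^I)^\Phi$ is $R\Gamma(\Phi,\Hom_\pi(A,E))$. If $P_\bullet\to\Lambda$ is a free $\Lambda[\Phi]$-resolution, this equals
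\[
\Hom_\Phi(P_\bullet,\Hom_\pi(A,E))=\Hom_W(P_\bullet\otimes A,E),
\]
which is quasi-isomorphic to $\Hom_W(A,E)$ because $E$ is injective.

Thus the $\delta$-functor $\Hom(L(A),L(-)[p])$ on $\Rep(W)$ equals $\Hom_W(A,-)$ for $p=0$ and vanishes on injectives for $p>0$. It is therefore $\Ext^p_W(A,-)$. Full faithfulness follows by induction on the length of complexes. The essential image is then closed under extensions, so its description follows from \ref{ss:L} by truncation.
\end{proof}

\subsection{}\label{ss:xue}
We use the following form of Xue's results.

\begin{thm*}[{\cite[Theorem 6.0.12, Propositions 6.0.10 and 6.0.13]{Xue20}}]
Every cohomology sheaf of $\fp_!\IC$ is ind-smooth on $\ov U^I$, and its monodromy factors through $\pi_1(\ov U)^I$. In other words, it lies in $L(\Rep(\pi))$.
\end{thm*}

Xue states this for the quotient of $\Sht_{C_0,\Omega}$ by a cocompact lattice $\Xi$ in the id\`ele class group of the center of $G_Q$. To remove the quotient, take $\Xi=\{\lambda(\varpi)\}$, where $\varpi$ is a uniformizer at a point of $U$ and $\lambda$ runs over the cocharacters of the maximal split central torus. Every $Q$-rational character $\chi$ of $G_Q$ extends to $G$, since its divisor is a combination of fibers that misses the identity section. The degrees of the line bundles $\chi_*\cG_0$ define a locally constant function on $\Sht_{C_0,\Omega}$, with values in the dual of the lattice of these characters. The group $\Xi$ acts freely on this dual by translations. So each level set embeds in $\Sht_{C_0,\Omega}/\Xi$ as an open and closed substack. Our sheaf is therefore a direct sum of summands of Xue's, and $L(\Rep(\pi))$ is closed under direct sums and summands.

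\subsection{}\label{ss:K}
By \ref{ss:complex}, Proposition \ref{ss:derived} and Theorem \ref{ss:xue}, there is an essentially unique
\[
K\in D^b(\Weil(U)^I\rtimes\Sigma,\Lambda)\qquad\text{with}\qquad L(K)\cong\sH.
\]
Taking the stalk at a geometric generic point shows that the complex underlying $K$ is the compactly supported intersection cohomology complex of $\Sht_{G,N,I,\Omega}|_{Q_I}$, for any ordered partition of $I$. By \ref{ss:usual}, $\Weil(U)^I$ acts on $H^p(K)$ by monodromy and partial Frobenii, so this is the action defined by Xue. Shrinking $U$ restricts $\sH$ and therefore inflates $K$. Hence the inflation of $K$ to $\Weil(Q)^I\rtimes\Sigma$ is independent of $U$.

\section{The plectic action}\label{s:plectic}
We return to $G=\Res_{Y/X}H$ and compare the preceding constructions for $G$ and $H$. We treat in turn the moduli spaces, the equivariant complexes and the Weil groups. Theorems A, B and C then follow.

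\subsection{}\label{ss:Z}
The group scheme $G$ is parahoric \cite[Fact F.1]{Kal19}. Choose a dense affine open $U\subseteq X\smallsetminus N$ such that $V=m^{-1}(U)$ is \'etale over $U$ and $H$ is reductive over $V$. Put $M=m^{-1}(N)$, and let $\Sigma=\fS_d^I$ act on $J=\{1,\dots,d\}\times I$.

We may assume that $\Omega$ is a single orbit of $\Gamma_F^J\rtimes\Sigma$. Indeed, the intersection complex for general $\Omega$ is, up to shifts, the direct sum of those for the orbits of maximal elements of $\Omega$. (If one prefers the Satake sheaf with a summand for every element of $\Omega$, one sums over all orbits.) For a single orbit the assumption in \ref{ss:setup} holds, with the same $e$ for $G$ and $H$. In particular, the customary shift of $\IC$ by $e$ affects nothing below.

Apply \S\S\ref{s:chains}--\ref{s:weil} to $(X,G,N,U,I)$ with the trivial permutation group, and to $(Y,H,M,V,J)$ with the group $\Sigma$. We mark the results with subscripts $G$ and $H$. Thus $W_G=\Weil(U)^I$ and $W_H=(\Weil(V)^d\rtimes\fS_d)^I$.

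Let $Z\subseteq V^d$ parametrize $d$-tuples of distinct points with the same image in $U$. It is open and closed in $V\times_U\dots\times_UV$, and it is an $\fS_d$-torsor over $U$. So $Z$ is smooth, and we have finite morphisms
\[
\ov U^I\xleftarrow{\ a\ }\ov Z^I\xrightarrow{\ b\ }\ov V^J.
\]
Define $\delta:\bZ^I\to\bZ^J$ by $(\delta n)_{h,i}=n_i$. The group $\bZ^I\times\Sigma$ acts on $\ov Z^I$. The morphism $a$ is equivariant for the projection to $\Phi_G=\bZ^I$, and $b$ is equivariant for the homomorphism $(t,\sigma)\mapsto\delta(t)\sigma$ to $\Phi_H$. Since $\delta$ sends periodic chains to periodic chains fixed pointwise by $\Sigma$, these homomorphisms lift to functors
\[
\cP_G\longleftarrow\cP_G\times B\Sigma\longrightarrow\cP_H,
\]
the second of which sends $C$ to $\delta C$.

\subsection{}\label{ss:diagram}
The following takes the place of the plectic diagram of \cite{LH21}.

\begin{lem*}
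There are Cartesian squares, functorial in $C\in\cP_G\times B\Sigma$,
\[
\xymatrix{
\Sht_{G,C,\Omega}\ar[d]^-\fp&\cZ_C\ar[l]_-a\ar[r]^-b\ar[d]^-\fp&\Sht_{H,\delta C,\Omega}\ar[d]^-\fp\\
\ov U^I&\ov Z^I\ar[l]_-a\ar[r]^-b&\ov V^J.
}
\]
The pullbacks of $(\IC,1)$ to $\cZ_C$ along $a$ and along $b$ are both normalized.
\end{lem*}
\begin{proof}
For any $X$-scheme $R$, Weil restriction is an equivalence from $H$-bundles on $Y\times_XR$ to $G$-bundles on $R$. Indeed, $H$ is smooth and $m$ is finite, so both kinds of bundle are trivial \'etale-locally on $R$. The trivial bundles on the two sides have the same automorphisms by the definition of $G$. If $z\in\ov Z^I(S)$, then
\[
m^{-1}\big(D_{n,n'}(a(z))\big)=D_{\delta n,\delta n'}(b(z)).
\]
Applying the equivalence to $X\times_kS$, to $N\times_kS$ and to the complements of these divisors identifies the pullbacks of $\Sht_{G,C}$ and $\Sht_{H,\delta C}$ to $\ov Z^I$. This commutes with relabeling and forgetting. It commutes with $\Sigma$, which on both sides changes only $z$.

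Let $\cZ_C$ be the pullback of $\Sht_{G,C,\Omega}$. As $a$ is finite \'etale, $a^*(\IC,1)$ is normalized and the transition morphisms of $C\mapsto\cZ_C$ satisfy ($*$). It remains to show that $\cZ_C$ is also the pullback of $\Sht_{H,\delta C,\Omega}$ and that $b^*(\IC,1)$ is normalized.

Suppose first that $C$ is maximal, and choose a maximal chain $C'\supseteq\delta C$. Each step of $\delta C$ involves only the legs $(1,i),\dots,(d,i)$ for one $i$, twisted by a common power of $\phi$. Over $\ov Z^I$ these are disjoint. So Lemma \ref{ss:gluing} shows that $\Sht_{H,C'}\to\Sht_{H,\delta C}$ becomes an isomorphism over $\ov Z^I$. Since $V\to U$ is \'etale, the relative position of a $G$-modification at a point of $U$ is the tuple of relative positions of the corresponding $H$-modification at the $d$ preimages. This holds up to $\Gamma_F^d\rtimes\fS_d$, so the stability of $\Omega$ implies that the two bounds agree. By proper base change, we may compute $b^*(\IC,1)$ using $C'$ in place of $\delta C$. By Theorem \ref{ss:bounds}.b), it is then \'etale-locally the pullback of $(\IC,1)$ from $T$ to $\ov Z^I\times T$. This pair is normalized because $Z$ is smooth.

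For general $C$, choose a maximal chain $C''\supseteq C$. Both bounded loci for $C$ are the images of those for $C''$, so they agree. By proper base change, the pair $b^*(\IC,1)$ on $\cZ_C$ is the pushforward of the corresponding pair on $\cZ_{C''}$. It is normalized because $\cZ_{C''}\to\cZ_C$ satisfies ($*$).
\end{proof}

\subsection{}\label{ss:sheaves}
We pass to cohomology.

\begin{prop*}
There is a canonical isomorphism $a^*\sH_G\cong b^*\sH_H$ in $\Shv(\ov Z^I)^{\bZ^I\times\Sigma}$.
\end{prop*}
\begin{proof}
Apply $\Shv$ to the diagram of Lemma \ref{ss:diagram} and take limits over $\cP_G\times B\Sigma$. Since $a$ and $b$ are finite, $a_!$ and $b_!$ have the termwise left adjoints $a^*$ and $b^*$. By base change, these commute with the transition functors and with $\fp_!$. They therefore induce left adjoints on the limits, which are computed termwise \cite[Corollary 4.7.4.18]{Lur17} and still commute with $\fp_!$.

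The systems $a^*\IC_{G,\bullet}$ and $b^*\IC_{H,\bullet}$ on $C\mapsto\cZ_C$ have normalized components by Lemma \ref{ss:diagram}. Their transition isomorphisms preserve the sections, because proper base change is compatible with pulling back sections. So Lemma \ref{ss:rigid} identifies the two systems canonically. Now apply $\fp_!$ and Lemma \ref{ss:chains}.
\end{proof}

\subsection{}\label{ss:groups}
Since $\ov V$ is a connected finite \'etale cover of $\ov U$, we have $\wt V=\wt U$, and $\Weil(V)$ is a subgroup of index $d$ in $\Weil(U)$. The plectic embedding induces a homomorphism $W_G\to W_H$, which we again call $\iota$.

\begin{lem*}
The functors $b^*\circ L$ and $a^*\circ L\circ\iota^*$ from $D^b(W_H,\Lambda)$ to $\Shv(\ov Z^I)^{\bZ^I\times\Sigma}$ are naturally isomorphic.
\end{lem*}
\begin{proof}
Define $\wt b:\wt U^I\to\wt V^J$ by $\wt b(u)=(g_h^{-1}u_i)_{h,i}$. The relation $g_{\sigma(h)}^{-1}w=w_hg_h^{-1}$ says that $\wt b$ is equivariant for $\iota$. The points $g_1^{-1}u_i,\dots,g_d^{-1}u_i$ have distinct images in $\ov V$ and the same image in $\ov U$. So we have a commutative diagram
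\[
\xymatrix{
&\wt U^I\ar[dl]\ar[d]\ar[r]^-{\wt b}&\wt V^J\ar[d]\\
\ov U^I&\ov Z^I\ar[l]_-a\ar[r]^-b&\ov V^J.
}
\]
It is equivariant for $W_G$, which acts on $\ov Z^I$ through $\bZ^I\times\Sigma$ because $w_h$ and $w$ lie over the same power of $\phi$.

By the universal property of $D^b$, it suffices to compare the two functors on $A\in\Rep(W_H)$. As $a$ is a $\Sigma$-torsor, we have equalities of quotient stacks
\[
\ov Z^I/(\bZ^I\times\Sigma)=\ov U^I/\bZ^I=\wt U^I/W_G.
\]
So by descent it suffices to compare the pullbacks of $b^*L(A)$ and $a^*L(\iota^*A)$ to $\wt U^I$, with their $W_G$-actions. By the diagram, each is the constant sheaf $A$ with $W_G$ acting through $\iota$.
\end{proof}

\subsection{}\label{ss:A}
We can now prove the main theorem.

\begin{proof}[Proof of Theorem A]
Proposition \ref{ss:sheaves} and Lemma \ref{ss:groups} give isomorphisms
\[
a^*L(K_G)\cong a^*\sH_G\cong b^*\sH_H\cong b^*L(K_H)\cong a^*L(\iota^*K_H).
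\]
The functor $a^*:\Shv(\ov U^I)^{\bZ^I}\to\Shv(\ov Z^I)^{\bZ^I\times\Sigma}$ is fully faithful by Galois descent, and $L$ is fully faithful by Proposition \ref{ss:derived}. Hence
\[
K_G\cong\iota^*K_H.
\]
Inflate $K_G$ to $\Weil(Q)^I$ and $K_H$ to $(\Weil(F)^d\rtimes\fS_d)^I$. By \ref{ss:K}, the first is the complex in the theorem, and the second is the required lift.

Neither inflation depends on $U$ or on the $g_h$, and the isomorphism is compatible with shrinking $U$. Changing the $g_h$ translates $\wt b$ by an element of $W_H$. This conjugates $\iota$ by that element and changes the isomorphism by its action. So the lift is canonical.
\end{proof}

\subsection{}\label{ss:B}
Next we turn to Hecke operators.

\begin{proof}[Proof of Theorem B]
The equality $G(\mathbb A_Q)=H(\mathbb A_F)$ identifies the subgroups of level $N$ and $M$, and hence the two Hecke algebras. Fix $g$ in this group, and shrink $U$ so that $g$ is integral at all points of $U$. The Hecke operator $T_g$ for $H$ is defined by a finite \'etale correspondence over $\ov V^J$, which modifies all the bundles of a shtuka simultaneously above $Y\smallsetminus V$. These correspondences commute with relabeling and forgetting. So $T_g$ is a $\Phi_H$-equivariant endomorphism of each cohomology sheaf of $\sH_H$. By \ref{ss:L}, it is a $W_H$-linear endomorphism of $H^p(K_H)$.

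The equivalence of bundles in the proof of Lemma \ref{ss:diagram} respects level structures and modifications above $X\smallsetminus U$. So the correspondences for $G$ and $H$ have the same pullback to $\cZ_{C_0}$. Therefore $H^p(K_G)\cong H^p(K_H)$ matches the two operators $T_g$.
\end{proof}

\subsection{}\label{ss:C}
Finally, let $x=(x_i)_i$ be as in Theorem C. Choose $U$ to contain the $x_i$, embed $k'$ in $\ov k$, and lift $x$ to $\wt x\in\wt U^I(\ov k)$. Put $\wt y=\wt b(\wt x)$, and number the points above each $x_i$ so that $\wt y$ lies over $y=(y_j)_j$. Other numberings differ from this one by the action of $\Sigma$. The lifts $\wt x$ and $\wt y$ give identifications of stalks
\[
H^p(\sH_G)_x=H^p(K_G)\cong H^p(K_H)=H^p(\sH_H)_y.
\]
By construction, the composite is induced by the isomorphism between the fibers at $x$ and $y$ in Lemma \ref{ss:diagram}.

\begin{proof}[Proof of Theorem C]
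The geometric $q^r$-Frobenius element at $y_j$ is the element of $\Weil(V)$ that fixes $\wt y_j$ and lies over $\phi^{-r}$. Placed in the $j$-th factor of $W_H$, it fixes $\wt y$ and maps to $-r\epsilon_j\in\Phi_H$. By the definition of $L$, an element that fixes $\wt y$ acts on $A=L(A)_y$ as its image in $\Phi_H$ acts on this stalk. By \ref{ss:usual}, $-r\epsilon_j$ acts as $F_j^r$.
\end{proof}

\begin{rem}\label{rem:twist}
The three theorems also hold for intersection complexes with the half Tate twist of \cite{Laf18}. Fix $q^{1/2}$, and multiply the transition isomorphism of $\IC_\bullet$ attached to $t\sigma$ by $q^{\sum_it_i\langle\rho,\omega_i\rangle}$ on each irreducible component of the target of generic type $\omega$. These factors form a cocycle, so we obtain another object of the limit in Lemma \ref{ss:rigid}, with the same components. Since $\langle\rho_G,\omega_i\rangle=\sum_h\langle\rho_H,\omega_{h,i}\rangle$, the factors for $G$ and $H$ agree on $\cZ_C$. So Proposition \ref{ss:sheaves} still holds, and the rest of the argument is unchanged.
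\end{rem}

\end{document}
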